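\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{ques*}{Question}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{introrem}{Remark}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ph}{\operatorname{ph}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Kos}{\mathcal{K}}

\title[Stable rational homotopy types of homogeneous spaces]{Stable rational homotopy types of homogeneous spaces and non-negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
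\subjclass[2020]{55P62, 57T15, 53C20 (Primary), 53C30, 19L47 (Secondary)}
\keywords{Homogeneous space, biquotient, non-negative sectional curvature, rational ellipticity, pure Sullivan algebra, Chern character}

\begin{document}

\begin{abstract}
We determine the rational homotopy types of simply connected compact homogeneous spaces up to products with odd-dimensional spheres. They are exactly the pure elliptic types, so that Cartan's theorem has a stable converse. In particular, every simply connected rationally elliptic space of positive Euler characteristic is a rational factor of a closed manifold of non-negative sectional curvature, and the Pontryagin classes may be prescribed.

The proof expresses the relations of a given algebra as Chern characters of virtual representations, and then replaces these by genuine representations by adjoining universal complements.
\end{abstract}

\maketitle

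\section*{Introduction}

A conjecture attributed to Bott predicts that a closed simply connected manifold of non-negative sectional curvature is \textbf{rationally elliptic}: its total rational homotopy, like its cohomology, should be finite-dimensional \cite{GH82}. The basic evidence is a theorem of H.~Cartan \cite{Car51}. It says that a compact homogeneous space $G/H$ has a Sullivan model of the form
\[
 \Kos(R;f_1,\dots,f_r):=\big(R\otimes\Lambda(y_1,\dots,y_r),d\big),\qquad dR=0,\quad dy_i=f_i\in R,
\]
where $R$ is a polynomial $\qq$-algebra on finitely many generators of positive even degree and $R/(f_1,\dots,f_r)$ is finite-dimensional. Spaces with such a model are called \textbf{pure elliptic}. The conjecture and the theorem both give necessary conditions, and one would like to know how far these are from being sufficient.

\begin{ques*}[Realization problem]
Which rationally elliptic spaces have the rational homotopy type of a closed manifold of non-negative curvature? Which have that of a homogeneous space, or of a biquotient?
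\end{ques*}

The existing answers concern special classes: low dimensions \cite{Tot03,DeV17,Her18}, singly generated cohomology \cite{KZ04,Tot02}, and manifolds with large torus actions \cite{GKR21}. They show that Cartan's condition is far from sufficient. For instance, $\cc P^2\sharp\cc P^2$ is pure elliptic but not rationally homogeneous. Some pure elliptic types contain no closed manifold at all, for arithmetic reasons (Section~\ref{sec:example}).

We show that all these restrictions disappear after multiplication with odd spheres, and thereby solve the stable form of the problem for homogeneous spaces and biquotients. An \textbf{odd product} is a finite, possibly empty, product of spheres of odd dimensions $\geq 3$. We write $\simeq_\qq$ for rational homotopy equivalence, and we call $X$ a \textbf{rational retract} of $Y$ if $X_\qq$ is a homotopy retract of $Y_\qq$.

\begin{main}\label{thm:A}
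For a simply connected space $X$ with rational cohomology of finite type, the following are equivalent.
\begin{enumerate}
\item $X$ is pure elliptic.
\item There are an odd product $S$ and a simply connected compact homogeneous space $G/H$ with $X\times S\simeq_\qq G/H$.
\item $X$ is a rational retract of a simply connected biquotient.
\end{enumerate}
\end{main}

\begin{introrem}
Every rationally elliptic space of positive Euler characteristic is pure, by a theorem of Halperin \cite{Hal77}. Thus Theorem~\ref{thm:A} applies to the spaces with cohomology $\qq[x]/(x^{m+1})$, for any $m$ and any even $\deg x$, although only few of these are rationally biquotients \cite{KZ04}. It also applies to all simply connected biquotients, and to the simply connected cohomogeneity one manifolds whose pure models are computed in \cite[Section~3.3]{AGZ}. All of these are stably rationally homogeneous.
\end{introrem}

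In positive Euler characteristic, Bott's conjecture has a stable converse that also accounts for the tangent bundle.

\begin{main}\label{thm:B}
Let $X$ be a simply connected rationally elliptic space with $\chi(X)>0$, and let $p_i\in H^{4i}(X;\qq)$, $i\geq1$, be arbitrary. Then there are an odd product $S$, a closed simply connected manifold $M$ of non-negative curvature and an equivalence $M\simeq_\qq X\times S$ under which $p_i(M)$ corresponds to $p_i$ for every $i$.
\end{main}

The method comes from work of Amann, Gonz\'alez-\'Alvaro and Zibrowius on the converse to the Soul Theorem \cite{AGZ}. They translate the forgetful map from equivariant to ordinary K-theory into cohomology by the Chern character, and read off its image from a pure model. A class in this image becomes a genuine equivariant bundle after one takes a multiple and adds a complement in the sense of Segal \cite{Seg68}. For a homogeneous space the image is the \textbf{characteristic algebra}
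\[
 A(G/H):=\operatorname{im}\big(H^*_G(G/H;\qq)\to H^*(G/H;\qq)\big).
\]

In \cite{AGZ} the space is given and the bundles are sought. Here we prescribe the algebra and use the same mechanism to build the space. Up to a multiple, each relation of the algebra is the Chern character of a virtual representation $V-W$. A homogeneous space can impose that a representation gives a trivial bundle, but not directly that two representations give isomorphic bundles. We therefore enlarge the isotropy group by a factor whose standard representation $U$ serves as a common complement, and impose that $V\oplus U$ and $W\oplus U$ both become trivial.

This leads to a classification. An \textbf{even algebra} is a finite-dimensional commutative graded $\qq$-algebra $A$, concentrated in non-negative even degrees, with $A^0=\qq$. Two spaces $X,Y$ are \textbf{stably equivalent} if $X\times S\simeq_\qq Y\times S'$ for some odd products $S,S'$.

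\begin{main}\label{thm:C}\
\begin{enumerate}
\item The characteristic algebra defines a bijection from the stable equivalence classes of simply connected compact homogeneous spaces onto the isomorphism classes of all even algebras.
\item For all $b,n\geq1$ there are compact connected Lie groups $G$ and $H$, with $G$ simply connected, having the following property. Every even algebra $A$ that is generated by $A^2$, with $\dim A^2=b$ and $A^{>2n}=0$, is the characteristic algebra of $G/\iota(H)$ for some embedding $\iota\colon H\to G$. These manifolds have the same dimension, and they carry metrics with $0\leq\sec\leq1$ and uniformly bounded diameter.
\end{enumerate}
\end{main}

Grove asked whether bounds on dimension and diameter, together with a lower curvature bound, allow only finitely many rational homotopy types of simply connected manifolds. Infinite families were found by Fang--Rong \cite{FR01} and Totaro \cite{Tot03}, and homogeneous ones by Herrmann \cite{Her13}. Part~(2) replaces particular families by a universal one, at the price of a much larger dimension. For example, a form $F$ of degree $n$ that depends essentially on $b$ variables is determined, up to linear substitution and scaling, by the algebra $\qq[\partial_1,\dots,\partial_b]/\operatorname{Ann}F$. So the rational classification of the quotients of a single group $G$ contains the classification of all such forms over $\qq$.

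We do not obtain non-negative curvature on any type that is not pure, and this part of the realization problem remains open. Bott's conjecture is also expected to hold for almost non-negative curvature, see \cite{GWY19}, and there we can go beyond pure types.

\begin{main}\label{thm:D}
Let $X$ be a simply connected rationally elliptic space whose rational Hurewicz map is injective in even degrees. Then, for some odd product $S$, the space $X\times S$ is rationally equivalent to a closed simply connected manifold of almost non-negative curvature.
\end{main}

\subsection*{Structure of the article}
Section~\ref{sec:hom} collects what we need about homogeneous spaces and curvature, and works out a small example. In Section~\ref{sec:K} we realize every even algebra as a characteristic algebra and prove Part~(2) of Theorem~\ref{thm:C}. In Section~\ref{sec:rht} we show that this algebra governs the stable rational homotopy type, and we deduce the remaining theorems and a consequence for Halperin's conjecture.

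Cohomology has rational coefficients unless stated otherwise. Our references for Sullivan models are \cite{FHT01,FOT08}.

\section{Homogeneous spaces and non-negative curvature}\label{sec:hom}

\subsection{Preliminaries}
In the notation $\Kos(R;f)=\Kos(R;f_1,\dots,f_r)$, each $f_i$ is homogeneous of a specified positive even degree and may be zero. The differential lowers the number of factors $y_i$ by one. Hence $R/(f)$ is a subalgebra of the cohomology, namely the image of $R$. It is the part called $H_0$ in \cite{AGZ}.

\begin{theo}[Cartan {\cite{Car51}}, see also {\cite[Chapter~15]{FHT01}}]\label{thm:cartan}
Let $\iota\colon H\to G$ be an embedding of compact connected Lie groups, and let $P_1,\dots,P_r$ be homogeneous polynomial generators of $H^*(BG)$. Then
$\Kos(H^*(BH);\iota^*P_1,\dots,\iota^*P_r)$
is a Sullivan model of $G/H$. The inclusion of $H^*(BH)$ models the classifying map $G/H\to BH$.
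\end{theo}

Since $H^*_G(G/H)=H^*(BH)$, this gives
\begin{equation}\label{eq:char}
 A(G/H)\cong H^*(BH)/(\iota^*P_1,\dots,\iota^*P_r).
\end{equation}
If $G$ is simply connected, then so is $G/H$.

A \textbf{biquotient} is the quotient of a compact connected group $G$ by a closed subgroup $H\subset G\times G$ acting freely by two-sided translations. If it is simply connected, then $H$ is connected, and it has a model of the same kind. The relations are now $\iota_1^*P_i-\iota_2^*P_i$, where $\iota_1,\iota_2\colon H\to G$ are the projections \cite[Theorem~3.50]{FOT08}.

\subsection{Non-negative curvature}\label{sec:curv}
Fix a bi-invariant metric on $G$ and write $\mathfrak g=\mathfrak h\oplus\mathfrak m$ orthogonally. For orthonormal $v,w\in\mathfrak m$, the quotient metric on $G/H$ has
\[
 \sec(v,w)=\tfrac14\big|[v,w]_{\mathfrak m}\big|^2+\big|[v,w]_{\mathfrak h}\big|^2\leq \big|[v,w]\big|^2 .
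\]
After scaling the metric on $G$ once, all quotients $G/H$ therefore satisfy $0\leq\sec\leq1$ and $\diam G/H\leq\diam G$. If $W$ is an orthogonal representation of $H$ with unit sphere $S(W)$, then $G\times_HS(W)$ has non-negative curvature by O'Neill's formula.

A closed manifold has \textbf{almost non-negative curvature} if for each $\varepsilon>0$ it has a metric with $\sec\cdot\diam^2\geq-\varepsilon$. We use the following case of \cite[Theorem~0.18]{FY92}.

\begin{theo}[Fukaya--Yamaguchi]\label{thm:FY}
A principal bundle with compact Lie structure group over a closed manifold of almost non-negative curvature has a total space of almost non-negative curvature.
\end{theo}

\subsection{A family of examples}\label{sec:example}
Let $a,b$ be non-zero rational numbers with $(a\pm b)^2\neq1$. Let $T\subset(S^1)^3$ be the two-dimensional subtorus on which the three standard weights satisfy $t_3=at_1+bt_2$. Embed $H=T\times Sp(1)$ in $G=Sp(2)^3$ so that the $j$-th component of $(z,u)$ is $\operatorname{diag}(z_j,u)$.

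Then $H^*(BH)=\qq[t_1,t_2,v]$ with $\deg v=4$, and the six relations of Cartan's model are $t_j^2+v$ and $t_j^2v$. Eliminating $v$ leaves three relations of degree $8$ and the two quadrics
\[
 t_1^2-t_2^2,\qquad t_1t_2-c\,t_1^2,\qquad\text{where } c=\frac{1-a^2-b^2}{2ab}\neq\pm1 .
\]
The quotient by the quadrics vanishes above degree $4$, so the other three relations are redundant. By the reductions in the proof of Proposition~\ref{prop:reduce} below,
\[
 Sp(2)^3/\big(T\times Sp(1)\big)\simeq_\qq X_c\times S^7\times S^7\times S^7,
\]
where $X_c$ has formal dimension $4$ and intersection form $\left(\begin{smallmatrix}1&c\\c&1\end{smallmatrix}\right)$.

For $(a,b)=(3/5,4/5)$ we get $X_0\simeq_\qq\cc P^2\sharp\cc P^2$. For $(a,b)=(1,1)$ the form has determinant $3$ modulo squares, whichever fundamental class is chosen. It is therefore not the rationalization of a unimodular form, and $X_{-1/2}$ is not rationally a closed manifold. Hence the factor $S$ cannot be omitted from Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:D}.

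The factor $Sp(1)$ in this example is the common complement mentioned in the introduction.

\section{K-theory and characteristic algebras}\label{sec:K}

We first represent cohomology classes by virtual representations, with a bound on the dimension in the case of tori. In Section~\ref{sec:realize} these representations are assembled into an embedding of Lie groups.

\subsection{Surjectivity of the Chern character}
For a unitary representation $V$ of a compact connected Lie group $L$, let $\ch_k(V)\in H^{2k}(BL)$ denote the components of the Chern character of the associated bundle over $BL$. The following well-known fact is a truncated form of the rational completion theorem used in \cite[Section~2]{AGZ}.

\begin{lemma}\label{lem:ch}
Let $1\leq k\leq D$ and $g\in H^{2k}(BL)$. There are unitary representations $V,W$ of $L$ and an integer $q>0$ such that, for $0\leq j\leq D$,
\begin{equation}\label{eq:ch}
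 \ch_j(V)-\ch_j(W)=\begin{cases}q\,g&\text{if }j=k,\\0&\text{if }j\neq k.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $T\subset L$ be a maximal torus, and let $t_1,\dots,t_b$ be a basis of its weight lattice. The ring homomorphism
\[
 \ch\colon R(T)\otimes\qq\longrightarrow H^*(BT)/H^{>2D}(BT)
\]
is onto, because the elements $e^{t_i}-1=t_i+\dotsb$ generate the target. It is equivariant for the Weyl group, so by averaging it is onto on invariants. The invariants are $R(L)\otimes\qq$ and $H^*(BL)/H^{>2D}(BL)$. Choose a preimage of $g$ and clear denominators.
\end{proof}

\subsection{Representations of bounded dimension}
For tori, the dimension can be bounded independently of $g$. We use the finite difference identity from Wright's ``easier'' Waring problem \cite{Wri34}.

\begin{lemma}\label{lem:waring}
If $L=T^b$, then $V$ and $W$ in Lemma~\ref{lem:ch} can be chosen of a dimension that depends only on $b$ and $D$.
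\end{lemma}

\begin{proof}
Regard $g$ as a form of degree $k$ in $t_1,\dots,t_b$. Such forms have a basis $\ell_1^k,\dots,\ell_p^k$ consisting of powers of rational linear forms. The identity
\[
 \sum_{j=0}^{k-1}(-1)^{k-1-j}\binom{k-1}{j}(z+j)^k=k!\,\Big(z+\frac{k-1}2\Big)
\]
shows that every rational number is a signed sum of $2^{k-1}$ rational $k$-th powers. Applying this to the coefficients of $g$, we write $g=\sum_\nu\pm\lambda_\nu^k$ with $2^{k-1}p$ rational linear forms $\lambda_\nu$.

Lemma~\ref{lem:ch} for the circle gives a finite signed sum $\mu(t)=\sum_i\pm e^{a_it}$, with $a_i\in\zz$, such that $\mu(t)\equiv q_0t^k$ modulo $t^{D+1}$ and $q_0>0$. Fix $\mu$; it depends only on $k$ and $D$. Choose an integer $u>0$ such that all $u\lambda_\nu$ are weights of $T^b$. Modulo terms of polynomial degree $>D$,
\[
 \sum_\nu\pm\mu(u\lambda_\nu)\equiv q_0u^k\,g .
\]
The left side is $\ch(V)-\ch(W)$, where $V$ and $W$ are sums of characters. The number of summands is bounded in terms of $b$ and $D$. The terms of degree zero show that $\dim V=\dim W$. Adding trivial summands makes this dimension independent of $k$ and $g$.
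\end{proof}

\subsection{Stabilization and the realization of algebras}\label{sec:realize}

\begin{prop}\label{prop:realize}
Every even algebra $A$ is isomorphic to $A(G/H)$, where $G$ is a product of special unitary groups and $H$ is a closed connected subgroup.
\end{prop}

\begin{proof}
\emph{Generators.} Let $x_1,\dots,x_l$ be a minimal set of homogeneous generators of $A$, with $\deg x_i=2k_i$. Put $L_i=S^1$ if $k_i=1$ and $L_i=SU(k_i)$ otherwise. Let $L=\prod_iL_i$ and $R=H^*(BL)$. Define a surjection
\[
 \pi\colon R\to A
\]
by sending the top Chern class of $L_i$ to $x_i$ and its other Chern classes to zero. This map is bijective in degree $2$. So its kernel is generated by homogeneous elements $g_1,\dots,g_s$ of degrees $\geq4$. We allow $g_j=0$ and take $s\geq1$. Choose $D\geq2$ such that $\deg g_j\leq2D$ for all $j$ and $A^{>2D}=0$.

\emph{Relations.} For each $j$, let $V_j,W_j$ be representations of $L$ satisfying \eqref{eq:ch} for $g_j$. They have the same $\ch_0$ and $\ch_1$, hence the same dimension and the same determinant. Adding a common summand to $V_j$ and $W_j$ preserves \eqref{eq:ch}. We add the inverse of their determinant, a fixed faithful representation of determinant one, and trivial representations. After this, all $V_j$ and $W_j$ are faithful homomorphisms $L\to SU(N)$ for a single $N$.

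\emph{Complements.} Put
\[
 H=L\times SU(D)^s,\qquad G=SU(N+D)^{2s}.
\]
Let $U_j$ be the standard representation of the $j$-th factor $SU(D)$. The $2s$ representations $V_j\oplus U_j$ and $W_j\oplus U_j$ define an embedding $H\to G$.

By Newton's identities, $H^*(BSU(m))=\qq[\ch_2,\dots,\ch_m]$. Thus $H^*(BH)$ is the polynomial algebra over $R$ on the classes $\ch_k(U_j)$ with $2\leq k\leq D$ and $1\leq j\leq s$. By \eqref{eq:char}, $A(G/H)=H^*(BH)/J$, where $J$ is generated by
\begin{equation}\label{eq:J}
 \ch_k(V_j)+\ch_k(U_j),\qquad \ch_k(W_j)+\ch_k(U_j)\qquad(2\leq k\leq N+D,\ 1\leq j\leq s).
\end{equation}

\emph{The quotient.} The first family in \eqref{eq:J} shows that $R\to H^*(BH)/J$ is onto. The differences of the two families show that $g_j\in J$ for every $j$. We obtain a surjection
\[
 \alpha\colon A=R/(g_1,\dots,g_s)\to H^*(BH)/J .
\]

In the other direction, extend $\pi$ to $\tilde\pi\colon H^*(BH)\to A$ by
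\[
 \tilde\pi(\ch_k(U_j))=-\pi(\ch_k(V_j)),\qquad 2\leq k\leq D .
\]
For $k\leq D$, this map sends the two elements in \eqref{eq:J} to $0$ and to $\pi(\ch_k(W_j)-\ch_k(V_j))$. The latter vanishes by \eqref{eq:ch}, since $\pi(g_j)=0$. For $k>D$ both images lie in $A^{>2D}=0$. Hence $\tilde\pi$ induces a map $H^*(BH)/J\to A$. This map is a left inverse of $\alpha$, so $\alpha$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}, Part~(2)]
In the preceding proof we now have $L=T^b$ and $R=\qq[t_1,\dots,t_b]$. The kernel of $\pi$ contains all forms of degree $n+1$, so it is generated by forms of degrees $2,\dots,n+1$. We may therefore take $D=n+1$. After appending zeros to the list of the $g_j$, we may take for $s$ the number of monomials of these degrees. By Lemma~\ref{lem:waring}, $N$ can be chosen in terms of $b$ and $n$ alone. Thus the groups $G$ and $H$ do not depend on $A$; only the embedding does. The geometric bounds were recalled in Section~\ref{sec:curv}.
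\end{proof}

\begin{rem}
Generation in degree $2$ cannot simply be dropped from Part~(2). Consider the algebras $\qq[x,y]/(xy,x^2-py^2)$ with $\deg x=\deg y=4$ and $p$ prime. They are pairwise non-isomorphic, as the determinants of their intersection forms show. If $G$ is simply connected and $A(G/H)$ vanishes in degree $2$, then $H$ is semisimple. A given $G$ has only finitely many conjugacy classes of connected semisimple subgroups, so it accounts for only finitely many $p$.
\end{rem}

\section{Rational homotopy of homogeneous spaces}\label{sec:rht}

We need two facts about pure models. Up to stabilization they are determined by the algebra $R/(f)$, and purity passes to retracts. These are proved in Section~\ref{sec:tools}. The applications follow in Sections~\ref{sec:apphom} and~\ref{sec:appcurv}.

\subsection{Main tools}\label{sec:tools}

\subsubsection{Pure models and stabilization}
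For an even algebra $A$, fix a surjection $R_A\to A$ from a polynomial algebra that is bijective on indecomposables. Fix also a minimal set $h_1,\dots,h_p$ of homogeneous generators of its kernel, and put $\Kos_A:=\Kos(R_A;h)$.

The $h_i$ are decomposable, so $\Kos_A$ is a simply connected minimal Sullivan algebra. Its cohomology is a finitely generated $R_A$-module annihilated by the $h_i$, and hence is finite-dimensional. Let $X_A$ be a space with minimal model $\Kos_A$.

The next statement is the standard fact that a Koszul complex depends on the chosen presentation only through an exterior factor. We include the proof because we need to follow the subalgebra $A$.

\begin{prop}\label{prop:reduce}
Suppose that $R/(f)\cong A$ and that $H^1(\Kos(R;f))=0$. Then there is a quasi-isomorphism
\[
 \Kos(R;f)\longrightarrow\Kos_A\otimes(\Lambda Z,0),
\]
where $Z$ is finite-dimensional and concentrated in odd degrees $\geq3$. It maps $R$ onto $R_A$ and induces the given isomorphism $R/(f)\cong A$. In particular, a simply connected space with model $\Kos(R;f)$ is rationally equivalent to $X_A\times S$ for an odd product $S$.
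\end{prop}

\begin{proof}
We use two reductions, neither of which changes $R/(f)$.

(i) Suppose that some $f_i$ is not decomposable. Then it can be taken as one of the polynomial generators of $R$, and $\Kos(R;f_i)\to R/(f_i)$ is a quasi-isomorphism. Tensor this map over $R$ with the finite complex of free modules $\Kos(R;(f_j)_{j\neq i})$. The result is a quasi-isomorphism
\[
 \Kos(R;f)\to\Kos\big(R/(f_i);(f_j)_{j\neq i}\big).
\]

(ii) Suppose that $f_i=\sum_{j\neq i}a_jf_j$ with homogeneous $a_j\in R$. Then replacing $y_i$ by $y_i-\sum_{j\neq i}a_jy_j$ splits off an exterior algebra on one closed odd generator. This generator does not have degree one, because $H^1=0$.

After finitely many steps, $R\to A$ is bijective on indecomposables and the $f_i$ generate its kernel minimally. Lift $R\to A$ to a map $R\to R_A$. The lift is bijective on indecomposables, hence an isomorphism, and we use it to identify $R$ with $R_A$. Now $(f_i)$ and $(h_j)$ both give bases of $I/R^+I$, where $I$ is the common kernel. Write $f_i=\sum_ja_{ij}h_j$, and let $y_j'$ be the odd generators of $\Kos_A$. Then $y_i\mapsto\sum_ja_{ij}y'_j$ defines a morphism $\Kos(R;f)\to\Kos_A$. It is bijective on indecomposables, and hence is an isomorphism.
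\end{proof}

\begin{rem}\label{rem:recover}
Divide the minimal algebra $\Kos_A\otimes(\Lambda Z,0)$ by the ideal generated by all elements of odd degree and their differentials. The quotient is $A$. Hence $A$ is an invariant of the stable equivalence class of $X_A$.
\end{rem}

\subsubsection{Pure models and retracts}
For $\lambda\in\qq^\times$, the algebra $\Kos(R;f)$ has an automorphism $\psi_\lambda$ that multiplies the generators of degrees $2k$ and $2k-1$ by $\lambda^k$. Conversely, such a map forces purity. The eigenspace argument below is familiar from the theory of positive weights, cf.~\cite{BMSS98}.

\begin{lemma}\label{lem:adams}
Let $(\Lambda V,d)$ be a simply connected minimal Sullivan algebra with $\dim V<\infty$. Suppose it has an endomorphism $\varphi$ whose linear part is multiplication by $2^k$ on $V^{2k}$ and on $V^{2k-1}$, for all $k$. Then it is isomorphic to an algebra $\Kos(R;f)$.
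\end{lemma}

\begin{proof}
The map $\varphi$ preserves the filtration by word length. On the associated graded algebra, it multiplies a monomial of degree $m$ with $j$ odd factors by $2^{(m+j)/2}$. Therefore $\Lambda V=\bigoplus_wE_w$, where $E_w$ is the generalized eigenspace of $\varphi$ for the eigenvalue $2^w$. Since $\varphi$ is multiplicative and commutes with $d$, we have $E_wE_{w'}\subset E_{w+w'}$ and $dE_w\subset E_w$.

In degrees $2k$ and $2k-1$, the space $E_k$ maps onto the indecomposables. So we may choose new generators such that those of degrees $2k$ and $2k-1$ lie in $E_k$. A monomial in the new generators, of degree $m$ and with $j$ odd factors, lies in $E_{(m+j)/2}$.

If $v$ is a generator of degree $2k$, then each monomial in $dv$ satisfies $2k+1+j=2k$. This is impossible, so $dv=0$. If $v$ has degree $2k-1$, then each monomial in $dv$ satisfies $2k+j=2k$. So $dv$ is a polynomial in the even generators.
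\end{proof}

\subsection{Applications to homogeneous spaces and biquotients}\label{sec:apphom}

\begin{proof}[Proof of Theorem~\ref{thm:C}, Part~(1)]
By Theorem~\ref{thm:cartan} and Proposition~\ref{prop:reduce}, a simply connected homogeneous space with characteristic algebra $A$ is stably equivalent to $X_A$. Together with Remark~\ref{rem:recover}, this shows that the correspondence is well defined and injective. It is surjective by Proposition~\ref{prop:realize}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume (1). By Proposition~\ref{prop:reduce}, $X\simeq_\qq X_A\times S'$ for an even algebra $A$ and an odd product $S'$. Propositions~\ref{prop:realize} and~\ref{prop:reduce} provide a simply connected homogeneous space $M\simeq_\qq X_A\times S$. Then $X\times S\simeq_\qq M\times S'$, and $M\times S'$ is homogeneous and simply connected. This proves (2).

Homogeneous spaces are biquotients, so (2) implies (3).

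Assume (3). By Proposition~\ref{prop:reduce}, the biquotient has a minimal model of the form $\Kos(R;f)$. Let $\Lambda V$ be the minimal model of $X$. There are morphisms
\[
 \Lambda V\xrightarrow{\ \sigma\ }\Kos(R;f)\xrightarrow{\ \rho\ }\Lambda V
\]
such that $\rho\sigma$ is homotopic to the identity. Hence $\rho\sigma$ induces the identity on cohomology and on indecomposables. In particular, $V$ and $H^*(X)$ are finite-dimensional. The endomorphism $\rho\psi_2\sigma$ satisfies the hypothesis of Lemma~\ref{lem:adams}, so $\Lambda V\cong\Kos(R';f')$. The algebra $R'/(f')$ is finite-dimensional because it is contained in $H^*(X)$. This proves (1).
\end{proof}

Recall that a simply connected rationally elliptic space with $\chi>0$ is called an \textbf{$F_0$-space}. By \cite{Hal77}, the $F_0$-spaces are the spaces $X_A$ for which $A$ is a complete intersection; they are formal, with $H^*(X_A)=A$. In the form given by Meier \cite{Mei82}, Halperin's conjecture says that these algebras have no non-zero derivations of negative degree. Shiga and Tezuka proved this for homogeneous spaces of equal rank \cite{ST87}. Extending their theorem to all formal homogeneous spaces turns out to be the whole conjecture.

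\begin{cor}
The characteristic algebras of simply connected formal compact homogeneous spaces are exactly the cohomology algebras of $F_0$-spaces. Hence Halperin's conjecture holds if and only if none of these characteristic algebras has a non-zero derivation of negative degree.
\end{cor}

\begin{proof}
If $X_A$ is an $F_0$-space, then a homogeneous space $G/H\simeq_\qq X_A\times S$ is formal and has characteristic algebra $A$. Conversely, a simply connected formal pure elliptic space is rationally the product of an $F_0$-space and an odd product \cite[Lemma~2.5]{Ama13}. By Remark~\ref{rem:recover}, its characteristic algebra is the cohomology of the first factor.
\end{proof}

\subsection{Applications to curvature}\label{sec:appcurv}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We have $X\simeq_\qq X_A$ with $A=H^*(X)$. Choose $M_0=G/H$ as in Proposition~\ref{prop:realize}. By Proposition~\ref{prop:reduce}, it has the model $\Kos_A\otimes(\Lambda Z,0)$, and $A$ is identified with the image of $H^*(BH)$.

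For a real vector bundle $E$, put $\ph_i(E)=\ch_{2i}(E\otimes\cc)$. For $i\geq1$ this class is a universal polynomial in $p_1(E),\dots,p_i(E)$, in which $p_i(E)$ occurs with non-zero coefficient. Let $\omega_i\in A^{4i}$ be the same polynomial in the prescribed classes $p_1,\dots,p_i$. Only finitely many $\omega_i$ are non-zero.

Lift $\omega_i$ to $H^{4i}(BH)$ and apply Lemma~\ref{lem:ch} with $2D\geq\dim M_0$. This gives a virtual complex homogeneous bundle over $M_0$ with Chern character $q_i\omega_i$. The underlying virtual real bundle has $\ph_i=2q_i\omega_i$, and its other components vanish. Choose an integer $\lambda>0$ divisible by all the $2q_i$. Take a suitable integral combination of these virtual bundles and subtract $TM_0=G\times_H(\mathfrak g/\mathfrak h)$. We obtain real representations $W_1,W_2$ of $H$ with
\[
 \ph_i(TM_0)+\ph_i(G\times_HW_1)-\ph_i(G\times_HW_2)=\lambda^{2i}\omega_i\qquad(i\geq1).
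\]

As in \cite{AGZ}, we remove the minus sign by a complement. There is a representation $W_2^\perp$ such that $W_2\oplus W_2^\perp$ is the restriction of a representation of $G$ \cite[III.4.5]{BtD85}. The bundle associated to such a restriction is trivial. Let $W=W_1\oplus W_2^\perp\oplus\rr^k$, with $k\geq1$ chosen so that $\dim W$ is even and at least $4$. Then $E=G\times_HW$ satisfies
\[
 p_i(TM_0\oplus E)=\lambda^{2i}p_i\qquad(i\geq1).
\]

The sphere bundle $M=G\times_HS(W)$ is simply connected and non-negatively curved. Its Euler class vanishes because $k\geq 1$. So it has the model $\Kos_A\otimes(\Lambda Z',0)$, where $Z'$ is obtained from $Z$ by adding one generator of odd degree $\geq3$. Its tangent bundle is stably the pull-back of $TM_0\oplus E$, so $p_i(M)=\lambda^{2i}p_i$. Finally, the automorphism $\psi_{1/\lambda}$ of $\Kos_A$ multiplies $A^{4i}$ by $\lambda^{-2i}$. Composing with it gives the required equivalence.
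\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $(\Lambda V,d)$ be the minimal model of $X$. The hypothesis on the Hurewicz map says that the even generators $x_1,\dots,x_l$ can be chosen closed. Order the odd generators $y_1,\dots,y_r$ by degree. Then $dy_j$ involves only the $x_i$ and $y_1,\dots,y_{j-1}$.

Choose $e\geq2$ with $H^{\geq 2e}(X)=0$, and put
\[
 B_0=\Kos(\qq[x_1,\dots,x_l];x_1^e,\dots,x_l^e),\qquad B_j=B_0\otimes\Lambda(y_1,\dots,y_j).
\]
We construct closed simply connected manifolds $M_j$ of almost non-negative curvature with models $B_j\otimes(\Lambda Z_j,0)$, where $Z_j$ is concentrated in odd degrees $\geq3$. Theorem~\ref{thm:A} provides $M_0$.

Suppose that $M_{j-1}$ has been constructed. Let $u=[dy_j]\in H^{2k}(M_{j-1})$; here $k\geq2$. The Chern character is a rational isomorphism \cite{AH61}, and vector bundles over a compact space have complements. So there is a complex bundle $E$ over $M_{j-1}$, of some rank $N\geq k$, with $\ch(E)=N+qu$ for an integer $q>0$. Since $H^2(M_{j-1};\zz)$ is torsion-free, $c_1(E)=0$, and the structure group reduces to $SU(N)$.

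Let $M_j$ be the corresponding principal bundle. It is simply connected, and it has almost non-negative curvature by Theorem~\ref{thm:FY}. A model is obtained from that of $M_{j-1}$ by adjoining odd generators $w_2,\dots,w_N$, where $dw_i$ represents $\ch_i(E)$. We may take $dw_k=q\,dy_j$ and $dw_i=0$ for $i\neq k$. Renaming $w_k/q$ as $y_j$ completes the induction.

It remains to identify $B_r$. It equals $\Lambda V\otimes\Lambda(z_1,\dots,z_l)$ with $dz_i=x_i^e$. By the choice of $e$, we have $x_i^e=d\xi_i$ for some $\xi_i\in\Lambda V$. Replacing $z_i$ by $z_i-\xi_i$ shows that $B_r$ is the tensor product of $(\Lambda V,d)$ and an exterior algebra on closed generators of odd degrees $\geq3$. Hence $M_r\simeq_\qq X\times S$ for an odd product $S$.
\end{proof}

\begin{rem}
The simplest type covered by Theorem~\ref{thm:D} but not by Theorem~\ref{thm:A} that has only odd generators is $\Lambda(a,b,c)$, with $\deg a=\deg b=3$ and $dc=ab$. By Theorem~\ref{thm:A} it is not a rational retract of any simply connected biquotient. We do not know whether it is a rational factor of a closed manifold of non-negative curvature.
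\end{rem}

\end{document}
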